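\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\epsilon}

\title{A Short Proof of Hardness for Second-Price Throttling Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An advertising platform throttles a buyer by entering her into only a random fraction of its auctions. Chen, Kroer and Kumar proved that, under second-price payments, finding a $\delta$-approximate throttling equilibrium is PPAD-hard for a constant $\delta>0$, even with at most three bids per good. We give a short proof of this theorem. It reduces from threshold games, as theirs does, but the participation probabilities now solve the threshold game directly. There is no decoding, no simulation of gates, and no preliminary estimate of the equilibrium: correctness follows from one payment computation and two short cases. As a supplement, we use the same construction to locate the boundary of tractability. With at most $k+2$ bids per good, the problem is PPAD-hard if $\delta+\delta^k<1$, and it is solvable in polynomial time if $\delta+\delta^k>1$. This recovers Liu's recent hardness result for every constant $\delta<1$.
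\end{abstract}

\section{Introduction}

An online advertiser takes part in a great many auctions and pays for all of them from one budget. One way for the platform to make that budget last is \emph{throttling}: it leaves her bids as they are and enters her into each auction with some probability. The probability she can afford depends on how often her competitors appear, so the probabilities of all advertisers must be determined together. \citet{CKK21} call them a \emph{throttling equilibrium} when nobody overspends in expectation and nobody is held back while money remains.

They showed that the cost of finding an equilibrium depends on the auction format. In first-price auctions, simple dynamics quickly reach an approximate equilibrium. In second-price auctions, the problem is PPAD-complete, and it is hard even with constant error and three bids per good. This hardness theorem is the central result of their paper. Our goal is to give it a proof that can be checked in a few minutes.

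\subsection{Main Contributions}

\textbf{A Short Proof:} We prove the hardness theorem in full, with a constant $\delta$ and three bids per good (Theorem~\ref{thm:main}). The only outside result we use is the hardness of threshold games \citep{PP21}, which is also the starting point of the original proof. In a threshold game, each player compares the sum $s$ of her in-neighbours' strategies with $1/2$. We let one buyer absorb as much of $s$ as her budget permits, which is about $1/2$, and we charge the overflow to a second buyer who has very little money. The second buyer's participation probability is the player's strategy. The entire reduction is in Section~\ref{sec:hardness}.

\medskip\noindent
\textbf{The Boundary of Tractability:} With at most $k+2$ bids per good, the problem changes from hard to easy at the root of $\delta+\delta^k=1$ (Theorem~\ref{thm:boundary}). For three bids this is $\delta=1/2$, whereas the original reduction gives hardness for $\delta<1/19$ (see \citealp{Liu26}). To our knowledge this characterization is new. It plays no role in the proof of Theorem~\ref{thm:main}.

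\subsection{Comparison with Earlier Proofs}

\citet{CKK21} give each player a strategy buyer $S$ and a threshold buyer $T$, and we keep these two roles. They encode the strategy as $\min\{2(1-\theta_S),1\}$, where $\theta_S$ is the participation probability of $S$. The payment of $T$ then contains an unwanted factor $\theta_S\theta_T$, which they control with an additional reciprocal good. Their analysis needs lower bounds on both probabilities, upper and lower bounds on what $S$ pays in her neighbours' auctions, and an estimate of the truncation error. In our reduction the strategy is $\theta_S$ itself and $S$ pays nothing in her neighbours' auctions, so none of these steps arises.

The closest construction is that of \citet{Liu26}, who proves hardness for every constant $\delta<1$ with a number of bids per good that depends on $\delta$. Liu reduces from Pure-Circuit \citep{DFHM24}. Every circuit node has blocker buyers, who observe it through control goods. On a signal good, the blockers outbid the target of a wire, who outbids its source. The analysis decodes probabilities into three logical values, proves a gap between low and high signals, finds the signals that leave an output undetermined, and verifies three types of gates.

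Our two kinds of goods have the bid patterns of Liu's control and signal goods, with a single blocker. The difference is that our blocker belongs to the \emph{head} of an edge, whereas Liu's belongs to the tail. One budget is therefore charged for the whole incoming sum $s$, and its constraint gives $(1-\theta_T)s\ge s-1/2$. This already is the comparison that a threshold game asks for, so the decoder, the signal gap and the gate analysis are all unnecessary. Table~\ref{tab:compare} summarizes the three reductions.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
 & \textbf{Source problem} & \textbf{Solution read as} & \textbf{Bids per good}\\ \hline
\citet{CKK21} & Threshold games & $\min\{2(1-\theta_S),1\}$ & 3\\ \hline
\citet{Liu26} & Pure-Circuit & $0$, $1$ or $\bot$, by two cutoffs & Depends on $\delta$\\ \hline
Section~\ref{sec:hardness} & Threshold games & $\theta_S$ & 3\\ \hline
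\end{tabular}
\caption{Reductions to approximate second-price throttling equilibria.}
\label{tab:compare}
\end{table}

\subsection{Additional Related Work}

\citet{Shi26} and \citet{HLY26} prove that computing an exact second-price throttling equilibrium is FIXP-complete. The latter paper also passes information through payments triggered by the presence or absence of a buyer, using three bids per good, and builds exact arithmetic from them. For pacing, where the platform scales bids instead, hardness at constant error is due to \citet{CL25} and was extended to the full range by \citet{Liu26}.

\section{Model}

We use the second-price model of \citet{CKK21}. A \emph{throttling game} has $n$ buyers and $m$ goods, rational bids $b_{ig}\ge0$, and rational budgets $B_i>0$. Buyer $i$ participates with probability $\theta_i$, independently of the others. Each good goes to the participant with the highest bid, with ties broken in a fixed order. She pays the highest bid among the other participants, or zero if there are none. When we count the bids on a good, we count only positive ones.

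Let $P_i=P_i(\theta)$ be the expected total payment of buyer $i$ \emph{conditional on her participating}. Her expected expenditure is then $\theta_iP_i$.

\begin{definition}[Approximate Throttling Equilibrium]\label{def:eq}
A vector $\theta\in[0,1]^n$ is a $\delta$-approximate throttling equilibrium if the following hold for every buyer $i$:
\begin{enumerate}
\item $\theta_iP_i\le B_i$;
\item if $\theta_iP_i<(1-\delta)B_i$, then $\theta_i\ge1-\delta$.
\end{enumerate}
\end{definition}

Our reductions use the second condition only in the form
\begin{equation}\label{eq:afford}
P_i\le B_i\quad\Longrightarrow\quad\theta_i\ge1-\delta.
\end{equation}
This holds because $P_i\le B_i$ and $\theta_i<1-\delta$ would give $\theta_iP_i<(1-\delta)B_i$, violating that condition.

\section{Complexity of Second-Price Throttling}\label{sec:hardness}

In this section we prove the theorem of \citet{CKK21}. Informally, it says that balancing the budgets of throttled buyers is as hard as finding a Brouwer fixed point, even when a constant error is allowed.

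\begin{theorem}\label{thm:main}
For some constant $\delta\in(0,1)$, it is PPAD-hard to find a $\delta$-approximate throttling equilibrium of a second-price throttling game, even if every good receives at most three bids.
\end{theorem}

We reduce from the following problem.

\begin{definition}[Threshold Game; \citealp{PP21}]
Let $(V,E)$ be a directed graph, and let $N_i=\{j:(j,i)\in E\}$. For $x\in[0,1]^V$, write $s_i=\sum_{j\in N_i}x_j$. The vector $x$ is an $\eps$-approximate equilibrium of the threshold game on $(V,E)$ if, for every $i\in V$,
\[
s_i>\tfrac12+\eps\ \Longrightarrow\ x_i\le\eps,
\qquad\qquad
s_i<\tfrac12-\eps\ \Longrightarrow\ x_i\ge1-\eps.
\]
\end{definition}

\begin{theorem}[Theorem 4.7 of \citealp{PP21}]\label{thm:threshold}
For some constant $\eps>0$, it is PPAD-hard to find an $\eps$-approximate equilibrium of a threshold game, even if $|N_i|\le3$ for all $i$.
\end{theorem}

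Decreasing $\eps$ preserves hardness, so we take $\eps<1/4$ rational. As usual, the graph has no loops.\footnote{Loops could be removed in any case. Replace each node by a directed path on three nodes, with in-edges entering the first and out-edges leaving the last. Since $\eps<1/4$, the last node obeys both implications of the original node.}

Here is the idea. The strategy $x_j$ is the participation probability of a buyer $S(j)$. On each edge $(j,i)$ she sets the price of an expensive good for a buyer $T(i)$, who can therefore afford to participate at most a $1/(2s_i)$ fraction of the time. While $T(i)$ is present, she also takes some cheap goods away from $S(i)$. While she is absent, $S(i)$ wins these goods and must pay for them out of a very small budget.

Formally, set $\delta=2\eps^2$ and $M=6/\eps$. For each node $i$, create a \emph{strategy buyer} $S(i)$ with budget $\eps^2$ and a \emph{threshold buyer} $T(i)$ with budget $M/2$. For each edge $(j,i)$, create two goods with the following bids, all other bids being zero:
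\[
\begin{array}{l|ccc}
 & T(i) & S(i) & S(j)\\ \hline
\text{expensive good} & M+1 & 0 & M\\
\text{cheap good} & 3 & 2 & 1
\end{array}
\]

\begin{lemma}\label{lem:main}
If $\theta$ is a $\delta$-approximate throttling equilibrium of this game, then $x_i=\theta_{S(i)}$ is an $\eps$-approximate equilibrium of the threshold game.
\end{lemma}

\begin{proof}
Fix a node $i$. On edges leaving $i$, buyer $S(i)$ has the lowest positive bid and pays nothing. On an edge $(j,i)$, given that she participates, she pays $1$ if $S(j)$ is present and $T(i)$ is absent, and nothing otherwise. On the same edge, given that $T(i)$ participates, she pays $Mx_j$ in expectation for the expensive good and at most $2$ for the cheap good. Summing over $j\in N_i$ and using $2|N_i|\le M\eps$, we obtain
\[
P_{S(i)}=(1-\theta_{T(i)})\,s_i,
\qquad\qquad
Ms_i\le P_{T(i)}\le M(s_i+\eps).
\]

Suppose $s_i>1/2+\eps$. The budget of $T(i)$ gives $\theta_{T(i)}s_i\le1/2$, so $P_{S(i)}\ge s_i-1/2>\eps$. Since $S(i)$ has budget $\eps^2$, it follows that $x_i\le\eps$.

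Suppose $s_i<1/2-\eps$. Then $P_{T(i)}\le M/2$, so $\theta_{T(i)}\ge1-\delta$ by \eqref{eq:afford}. Hence $P_{S(i)}\le\delta/2=\eps^2$, and \eqref{eq:afford} gives $x_i\ge1-\delta\ge1-\eps$.
\end{proof}

The game is built in polynomial time and has at most three bids per good. Lemma~\ref{lem:main} and Theorem~\ref{thm:threshold} therefore prove Theorem~\ref{thm:main}.

The simplification costs nothing in the constant. Theorem~\ref{thm:threshold} holds for every $\eps<1/6$ \citep[Theorem 4.23]{DFHM24}, so the proof above covers every $\delta<1/18$.

\paragraph{PPAD Membership.}
The matching upper bound is also due to \citet{CKK21}. We include a version of their argument in Appendix~\ref{app:membership}, so that both halves of PPAD-completeness are proved here.

\begin{theorem}\label{thm:membership}
Given a second-price throttling game and a rational $\delta\in(0,1)$, finding a $\delta$-approximate throttling equilibrium is in PPAD.
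\end{theorem}

\section{The Boundary of Tractability}

We now ask how much error the construction can tolerate. Informally, the answer is that it tolerates as much as any construction with the same number of bids per good.

\begin{theorem}\label{thm:boundary}
Fix an integer $k\ge1$ and a constant $\delta\in(0,1)$. In second-price throttling games with at most $k+2$ bids per good, finding a $\delta$-approximate throttling equilibrium is
\begin{enumerate}
\item[(a)] PPAD-hard if $\delta+\delta^k<1$;
\item[(b)] possible in polynomial time if $\delta+\delta^k>1$.
\end{enumerate}
\end{theorem}

Every $\delta<1$ satisfies the condition in (a) for some $k$, which gives the hardness for all constants proved by \citet{Liu26}. Part (b) shows that the number of bids has to grow as $\delta\to1$, unless every problem in PPAD can be solved in polynomial time.

For (a), we use $k$ copies of each threshold buyer. When they can afford to participate, they shrink the payment of the strategy buyer to at most a $\delta^k$ fraction, while the approximation costs her only a factor $1-\delta$. If $\delta^k<1-\delta$, a path of nodes thus amplifies a gap. For (b), we cap every probability at $1-\delta$, which makes $P_i$ linear up to a factor $\delta^k$. The proofs are in Appendices~\ref{app:hard} and~\ref{app:easy}.

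\section{Conclusion and Future Work}

Two throttled buyers in second-price auctions can act as one player of a threshold game: the first absorbs competition up to her budget, and the second pays for the rest. This gives a direct proof of PPAD-hardness, and copies of the same gadget reach the boundary of tractability. We have not determined the complexity on the boundary itself, where the first case is $\delta=1/2$ with three bids per good.

\appendix

\section{Appendix: Proofs of the Supplementary Results}

Write $u\succ_g\ell$ if buyer $u$ ranks above buyer $\ell$ on good $g$, after breaking ties. Summing over the buyer $\ell$ who sets the price gives
\begin{equation}\label{eq:payment}
P_i(\theta)=\sum_g\ \sum_{\ell:\,i\succ_g\ell}b_{\ell g}\,\theta_\ell\prod_{u\ne i:\,u\succ_g\ell}(1-\theta_u).
\end{equation}
Definition~\ref{def:eq} becomes weaker as $\delta$ grows, and both inequalities in Theorem~\ref{thm:boundary} are strict. In proving that theorem we may therefore assume that $\delta$ is rational. We write $h=1-\delta$.

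\subsection{Proof of Theorem~\ref{thm:membership}}\label{app:membership}

We use the following standard fact \citep[Section 2]{EY10}. For a polynomial-time computable family of maps $f:[0,1]^n\to[0,1]^n$, with a Lipschitz constant and an accuracy $\eta>0$ given in binary, finding $\theta$ with $\|f(\theta)-\theta\|_\infty\le\eta$ is in PPAD.

Let $b=\sum_g\max_i b_{ig}$ and $r_i(\theta)=B_i/\max\{B_i,P_i(\theta)\}$. By \eqref{eq:payment}, $P_i$ is multilinear and computable in polynomial time. It takes values in $[0,b]$, so it is $nb$-Lipschitz in the maximum norm. Hence $r_i$ is $(nb/B_i)$-Lipschitz. Also $c\le r_i\le1$, where $c=\min_i B_i/(B_i+b)$.

Apply the fact with $f=(1-\delta/2)\,r$ and $\eta=c\delta/2$. The resulting point satisfies $(1-\delta)r_i\le\theta_i\le r_i$ for all $i$. The upper bound gives $\theta_iP_i\le B_i$. The lower bound gives $\theta_i\ge1-\delta$ if $P_i\le B_i$, and $\theta_iP_i\ge(1-\delta)B_i$ otherwise. \qed

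\subsection{Proof of Theorem~\ref{thm:boundary}(a)}\label{app:hard}

Since $\delta^k<h$, we can fix an integer $\lambda\ge3$ such that
\[
\rho:=\frac{\delta^k}{h\,(1-2/\lambda)^k}<1.
\]
The next lemma is the analogue of Lemma~\ref{lem:main} with $k$ threshold buyers per node.

\begin{lemma}\label{lem:copies}
Given a loop-free directed graph with in-degrees at most two and rational thresholds $\tau_i>0$, one can build in polynomial time a throttling game with at most $k+2$ bids per good and a buyer $S(i)$ for each node, with the following property. In every $\delta$-approximate throttling equilibrium, the numbers $y_i=\theta_{S(i)}/h$ and $\sigma_i=\sum_{j\in N_i}y_j$ satisfy
\[
\sigma_i\le\tau_i\ \Longrightarrow\ y_i\ge1,
\qquad\qquad
\sigma_i\ge\lambda\tau_i\ \Longrightarrow\ y_i\le\rho\,\tau_i/\sigma_i.
\]
\end{lemma}

\begin{proof}
Use the bids of Section~\ref{sec:hardness} with $M=6/(h\min_i\tau_i)$, and replace $T(i)$ by $k$ copies. On each edge into $i$, every copy has her own expensive good, and all copies bid $3$ on the same cheap good. Give each copy the budget $2Mh\tau_i$, and give $S(i)$ the budget $\delta^kh\tau_i$. A cheap good costs at most $3$. With $T$ ranging over the copies of $T(i)$, we therefore have
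\[
P_{S(i)}=h\sigma_i\prod_T(1-\theta_T),
\qquad\qquad
Mh\sigma_i\le P_T\le Mh\sigma_i+6\le Mh(\sigma_i+\tau_i).
\]
If $\sigma_i\le\tau_i$, then \eqref{eq:afford} gives $\theta_T\ge1-\delta$ for every copy. So $P_{S(i)}\le\delta^kh\tau_i$, and \eqref{eq:afford} gives $y_i\ge1$. If $\sigma_i\ge\lambda\tau_i$, then the budget of each copy gives $\theta_T\le2/\lambda$. The budget of $S(i)$ now gives $hy_i\cdot h\sigma_i(1-2/\lambda)^k\le\delta^kh\tau_i$, which is the claimed bound.
\end{proof}

We reduce from Pure-Circuit, which is PPAD-complete \citep[Theorem 2.1]{DFHM24}. An instance consists of variables and gates. Each gate involves three distinct variables, and each variable is an output of exactly one gate. The task is to assign values in $\{0,1,\bot\}$ to the variables so that all gates are satisfied:
\begin{itemize}
\item A NOR gate has two inputs and one output. The output must be $1$ if both inputs are $0$, and must be $0$ if some input is $1$.
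\item A PURIFY gate has one input and two outputs. At least one output must lie in $\{0,1\}$. If the input lies in $\{0,1\}$, both outputs must equal it.
\end{itemize}
We borrow two devices from earlier reductions: two different thresholds for the outputs of PURIFY \citep{DFHM24,Liu26}, and chains of inverters to widen a gap \citep{DFHM24F}.

Fix an even integer $r$ with $\rho^r\le1/\lambda$. For each variable $v$, create a directed path $v_0\to v_1\to\cdots$. It ends at $v_r$ if $v$ is the output of a NOR gate, and at $v_{r+1}$ otherwise. For each input $u$ of the gate that outputs $v$, add an edge from the last node of the path of $u$ to $v_0$. Give $v_0$ the threshold $1/\lambda^2$ if $v$ is the second output of a PURIFY gate, and $1/\lambda$ otherwise. For $\ell\ge1$, give $v_\ell$ the threshold $\rho^{\ell-1}/\lambda$.

Apply Lemma~\ref{lem:copies}, and take any $\delta$-approximate throttling equilibrium. Call $v_\ell$ \emph{high} if $y_{v_\ell}\ge1$, and \emph{low} if $y_{v_\ell}\le\rho^\ell/\lambda$. The lemma shows that $v_0$ is high if $\sigma_{v_0}\le\tau_{v_0}$, and low if $\sigma_{v_0}\ge\lambda\tau_{v_0}$. It also shows that, along a path, a low node is followed by a high one and a high node by a low one.

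Assign $1$ to $v$ if the last node of its path is high, $0$ if it is low, and $\bot$ otherwise. An input of value $1$ thus contributes at least $1$ to $\sigma_{v_0}$, and an input of value $0$ contributes at most $1/\lambda^2$. We check the gates.
\begin{itemize}
\item \emph{NOR with output $v$.} If both inputs are $0$, then $\sigma_{v_0}\le2/\lambda^2\le1/\lambda$, so $v_0$ is high. If some input is $1$, then $\sigma_{v_0}\ge1$, so $v_0$ is low. As $r$ is even, $v$ has value $1$ in the first case and $0$ in the second.
\item \emph{PURIFY with outputs $v,w$.} The nodes $v_0$ and $w_0$ see the same sum $\sigma$. If $\sigma\le1/\lambda$ then $v_0$ is high, and otherwise $w_0$ is low. Hence some output lies in $\{0,1\}$. Input $0$ makes both $v_0$ and $w_0$ high, and input $1$ makes both low. As $r+1$ is odd, both outputs then equal the input. \qed
\end{itemize}

\subsection{Proof of Theorem~\ref{thm:boundary}(b)}\label{app:easy}

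Let $Q_i(\theta)$ be the linear function obtained by deleting the products from \eqref{eq:payment}, and let $e_i=\theta_iQ_i(\theta)$. In a term with $b_{\ell g}>0$, the deleted product has at most $k$ factors. Therefore
\[
\delta^ke_i\le\theta_iP_i\le e_i\qquad\text{for all }\theta\in[0,h]^n.
\]
Since $\delta^k>h$, we can fix a rational $\gamma\in(0,1)$ with $\gamma^3\delta^k\ge h$. Call buyer $i$ \emph{content} if $\theta_i=h$ or $e_i\ge\gamma^3B_i$. By the displayed bounds, it suffices to find $\theta\in[0,h]^n$ at which every buyer is content and has $e_i\le B_i$. We do so by adapting the algorithm of \citet{CKK21} for two bids per good.

Let $R\ge0$ be the least integer with $\gamma^RQ_i(1,\dots,1)\le B_i$ for all $i$. It is polynomially bounded in the input length. Start from $\theta_i=h\gamma^R$ for all $i$, so that $e_i\le B_i$, and run $R$ rounds of the following two steps:
\begin{enumerate}
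\item Simultaneously raise $\theta_i$ to $\theta_i/\gamma$ for all $i$ with $\theta_i<h$ and $e_i<\gamma^2B_i$.
\item Simultaneously lower $\theta_i$ to $\gamma\theta_i$ for all $i$ that now have $e_i>B_i$.
\end{enumerate}
Each $\theta_i$ stays in $\{h,h\gamma,\dots,h\gamma^{2R}\}$, so the running time is polynomial. Step 1 multiplies each $Q_i$ by a factor in $[1,1/\gamma]$, and Step 2 multiplies it by a factor in $[\gamma,1]$.

\emph{Each round preserves $e_i\le B_i$.} A raised buyer has $e_i<B_i$ after Step 1, and in particular is not lowered. Any other buyer has $e_i\le B_i/\gamma$ after Step 1. In both cases $e_i\le B_i$ after Step 2.

\emph{A content buyer stays content.} If she is lowered, she ends the round with $e_i>\gamma^2B_i$. Suppose she is not lowered. If she began with $\theta_i=h$, this remains true. Otherwise she began with $e_i\ge\gamma^3B_i$. She then has $e_i\ge\gamma^2B_i$ after Step 1, either because she already did or because she was raised. Hence $e_i\ge\gamma^3B_i$ after Step 2.

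Consequently, a buyer who is not content at the end was not content at the start of any round. She was raised $R$ times and never lowered, so $\theta_i=h$, a contradiction. \qed

\end{document}
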